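# Incidence homology of finite projective spaces for all periods and all step lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siemons and Smith determined the cross-characteristic homology of the subspace lattice of $\mathbb F_q^n$ for pairs of inclusion maps whose step lengths add up to the quantum characteristic $m$. We extend their theorem to all the periods $m,mp,mp^2,\dots$. The homology is then no longer semisimple in general, and we find its indecomposable summands, composition factors and dualities. For an arbitrary pair of inclusion maps with zero composite, we find the composition factors and decide exactness and splitting. We also extend the theorem to coefficient rings.

## 1. Introduction

Let $n\ge1$, let $q$ be a prime power, and let $G=\mathrm{GL}(n,q)$. Let $\Bbbk$ be a field of characteristic $p>0$ with $p\nmid q$, and let $M_k$ be the permutation $\Bbbk G$-module on the $k$-subspaces of $\mathbb F_q^n$. We also allow $q=1$, with subsets in place of subspaces and $G=\mathrm{Sym}(n)$.

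The inclusion map $\partial_a:M_k\to M_{k-a}$ sends a subspace to the sum of its subspaces of codimension $a$. With $[a]=1+q+\dots+q^{a-1}$, we have
$$\partial_a\partial_b=\binom{a+b}{a}_{\!q}\partial_{a+b},\qquad \partial_1^{\,a}=[a]!\,\partial_a .$$
Let $m$ be the least positive integer with $[m]=0$ in $\Bbbk$.

### Previous results

Building on Mnukhin and Siemons [MS], Siemons and Smith [SS] proved the following. For $0<s<m$ and $0\le k\le n$, the homology $\ker\partial_s/\operatorname{im}\partial_{m-s}$ at $M_k$ is nonzero exactly when $n<2k+m-s<n+m$. It is then the direct sum of the simple modules $D^{(t,n-t)}$ with
$$\max(k,n-k)\le t\le\min(n,\ n-k+s-1,\ k+m-s-1),$$
and it satisfies two dualities. Since $\partial_1^{\,m}=0$, this theory sees only the maps $\partial_a$ with $a<m$. Tessler and Tzalik [TT] studied the case $m=2$ over rings.

Longer steps have been studied for $q=1$. Bell, Jones and Siemons [BJS] treated the powers of $\partial_{p^r}$, proved exactness away from the middle, and studied the middle homology. For $p=2$ and two equal steps $t$, Wildon [W] decided exactness at each term and split exactness of the whole complex, and determined the homology for $t=2$.

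The ranks of the individual maps $\partial_a$ are due to Wilson [Wi] and Frumkin and Yakir [FY].

### Notation

Put $N_0=1$ and $N_i=mp^{i-1}$ for $i\ge1$, and let $p_i=N_{i+1}/N_i$. Every integer $a\ge0$ has a unique expansion $a=\sum a_iN_i$ with $0\le a_i<p_i$. Write $a\preceq b$ if $a,b\ge0$ and $a_i\le b_i$ for all $i$. The $q$-Lucas theorem says that, in $\Bbbk$,
$$\binom ba_{\!q}\ne0\iff a\preceq b. \tag{1}$$
In particular, $\binom{a+b}a_q=0$ if and only if $a_i+b_i\ge p_i$ for some $i$.

A *period* is a number $L=N_r$ with $r\ge1$. Given $L$, put $N=N_{r-1}$. By (1), $\partial_a\partial_b=0$ whenever $a,b<L\le a+b$. For $0<s<L$ we may therefore define
$$H^L_{k,s}=\frac{\{x\in M_k:\ \partial_ax=0\text{ for }s\le a<L\}}{\sum_{L-s\le b<L}\partial_bM_{k+b}} . \tag{2}$$
Call $s$ *aligned* if $N\mid s$. Then $s\preceq a$ for $s\le a<L$, and likewise for $L-s$. So for aligned $s$, (2) is the ordinary homology at $M_k$ of the complex
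$$\cdots\xrightarrow{\partial_s}M_{k+L-s}\xrightarrow{\partial_{L-s}}M_k\xrightarrow{\partial_s}M_{k-s}\xrightarrow{\partial_{L-s}}\cdots. \tag{3}$$
For $L=m$ every $s$ is aligned, and (2) is the homology of [SS].

Let $\Lambda=\{\lambda:0\le\lambda\le n,\ \lambda\equiv n \bmod 2\}$. For $\lambda=n-2j\in\Lambda$ we use three modules labelled by the partition $(n-j,j)$:

- the Specht module $S(\lambda)=\bigcap_{a\ge1}\ker(\partial_a|M_j)$;
- its quotient $D(\lambda)=D^{(n-j,j)}=S(\lambda)/(S(\lambda)\cap S(\lambda)^\perp)$;
- the Young module $Y(\lambda)$, the unique indecomposable summand of $M_j$ that is not a summand of any $M_i$ with $i<j$.

The *exceptional case* is $q=1$, $p=2$, $n$ even. There $D(0)=0$, and multiplicity statements refer to the other $D(\nu)$. Otherwise every $D(\lambda)$ is simple.

Let $Y_h(\lambda)$ be the intersection of the kernels of all $G$-maps $Y(\lambda)\to M_b$ with $n-2b>h$. Let $Y^L_h(\lambda)$ be the largest quotient of $Y_h(\lambda)$ whose composition factors are among the $D(\nu)$ with $\nu\le L-2$.

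Finally, if $\nu+1=a_jN_j+\dots+a_0N_0$ with $a_j\ne0$, put
$$\Sigma(\nu)=\{a_jN_j\pm a_{j-1}N_{j-1}\pm\dots\pm a_0N_0-1\}.$$

### New results

**Theorem A.** Let $L$ be any period, $0\le k\le n$ and $0<s<L$. In the exceptional case assume that $L\ge4$ and that $s$ is aligned. Put
$$w=n-2k,\qquad u=w+s,\qquad h=\min(s+u,\ 2L-s-u)-2 .$$

**(i)** $H^L_{k,s}\neq0$ if and only if $0<u<L$, that is, $n<2k+L-s<n+L$.

Assume from now on that $0<u<L$.

**(ii)** Let
$$Q=\bigoplus_{\substack{\lambda\in\Lambda,\ |w|\le\lambda\le h\\ (\lambda-|w|)/2\ \preceq\ \lambda}}Y^L_h(\lambda).$$
The summands are indecomposable and pairwise non-isomorphic. We have $H^L_{k,s}\cong Q$ if $s+u\le L$, and $H^L_{k,s}\cong Q^*$ if $s+u\ge L$.

**(iii)** Only the $D(\nu)$ with $\nu\le L-2$ occur as composition factors, and for these
$$[H^L_{k,s}:D(\nu)]=\#\{\mu\in\Sigma(\nu):|w|\le\mu\le h\}.$$
In the Grothendieck group, $[H^L_{k,s}]=\sum_{j\in\mathbb Z}\big([M_{k+jL}]-[M_{k-s+jL}]\big)$.

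**(iv)** $(H^L_{k,s})^*\cong H^L_{n-k,L-s}\cong H^L_{k,L-u}$.

**(v)** Let $s$ be aligned. Then each summand $Y^L_h(\lambda)$ of $Q$ is self-dual and equals $Y^L_{L-2}(\lambda)$. If $n\le L-2$, it is $Y(\lambda)$. If $n\ge L-2$, write $\lambda+1=cN-\rho$ with $0\le\rho<N$, and put $\hat\lambda=\lambda+2\rho$. Then its head and its socle are both $D(\hat\lambda)$, and
$$[Y^L_h(\lambda):D(\nu)]=|\Sigma(\hat\lambda)\cap\Sigma(\nu)|\qquad(\nu\le L-2).$$

For $L=m$ the digit condition in (ii) always holds, and $\Sigma(\nu)=\{\nu\}$ for $\nu\le m-2$. So $Q$ has as many summands as composition factors, and $Q=\bigoplus_{\lambda\in\Lambda,\,|w|\le\lambda\le h}D(\lambda)$. **The decomposition and duality theorems of [SS] are therefore the case $L=m$.** Our proof does not use them.

For $L>m$ the structure is richer. Here are three examples with $n=2k\ge6$.

- Let $q>1$, $p=2$, $L=4$, $s=2$. The homology is uniserial, with factors $D(2),D(0),D(2)$. For $q=1$ the middle factor disappears, which gives the non-split self-extension found in [W].
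- Let $q>1$, $p=2$, $L=8$, $s=4$. The homology is indecomposable, and contains $D(6),D(4),D(2),D(0)$ with multiplicities $4,2,2,1$.
- Let $m=p=3$, $L=9$, $s=3$. The homology is the sum of $D(2)$ and an indecomposable module with head and socle $D(4)$ and further factors $D(0),D(6)$.

The next theorem covers every pair of step lengths. We write $\mathbf 1(\cdot)$ for the indicator of a condition.

**Theorem B.** Let $s,t\ge1$ satisfy $\binom{s+t}{s}_q=0$ in $\Bbbk$. Let $0\le k\le n$ and $w=n-2k$, and let $\mathcal H$ be the homology of $M_{k+t}\xrightarrow{\partial_t}M_k\xrightarrow{\partial_s}M_{k-s}$.

**(i)** $[\mathcal H:D(\nu)]=\sum_{\mu\in\Sigma(\nu)}\epsilon(\mu)$, where
$$\epsilon(\mu)=\mathbf 1(\mu\ge|w|)-\mathbf 1\Big(s\preceq\tfrac{\mu+s-|w+s|}2\Big)-\mathbf 1\Big(t\preceq\tfrac{\mu+t-|w-t|}2\Big).$$

**(ii)** Put $\beta(s,t)=\min\big(\{(p_i-t_i)N_i:t_i\ne0\}\setminus\{s\}\big)$, with $\min\emptyset=\infty$. Then $\mathcal H=0$ if and only if one of the following holds:

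- $w\ge t$ and $k<\beta(s,t)$;
- $w\le -s$ and $n-k<\beta(t,s)$;
- $q=1$, $p=2$, $s=t=1$ and $w=0$.

**(iii)** Suppose $w\ge-s$. Then $\ker\partial_s$ is a direct summand of $M_k$ if and only if, for every $j\ge0$, the relation $s\preceq k-j$ implies $s\preceq n-k+s-j$.

Transposition followed by $X\mapsto X^\perp$ (complementation if $q=1$) replaces $(k,s,t)$ by $(n-k,t,s)$. So (iii) decides splitting at $M_k$ in every exact case.

Theorem B also shows that Theorem A has the largest possible scope. We have $\beta(s,t)=\infty$ exactly when $s+t$ is a period and $s$ is aligned. For every other pair, the complex alternating $\partial_s$ and $\partial_t$ has arbitrarily many nonzero homology modules as $n$ grows. Thus the complexes (3) are the only such complexes whose homology is concentrated in at most one term for all $n$.

Finally, let $L\ge2$ be any integer. The cyclotomic polynomial $\Phi_L(x)$ divides $\binom{a+b}a_x$ when $a,b<L\le a+b$. So (2) defines a module $H^L_{k,s}(R)$ over any commutative ring $R$ in which $\Phi_L(q)=0$.

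**Theorem C.** Let $q$ be a prime power, and let $k,s,w,u,h$ be as in Theorem A. For every such ring $R$, the module $H^L_{k,s}(R)$ is $R$-free, and its formation commutes with change of rings. It is zero unless $0<u<L$, in which case its rank is
$$\sum_{j\in\mathbb Z}\Big(\tbinom n{k+jL}_q-\tbinom n{k-s+jL}_q\Big).$$
If $R=\mathbb Z/p^e$ with $e\ge2$, then $L=m$, and $H^L_{k,s}(R)$ is a direct sum of $R$-free $RG$-modules whose reductions modulo $p$ are the $D(\lambda)$ with $\lambda\in\Lambda$ and $|w|\le\lambda\le h$.

To my knowledge, Theorem A for $L>m$ and Theorems B and C are new, apart from the special cases credited above. Theorem B(i) is an equivariant form of the rank formulas of [Wi, FY]. We do not treat the defining characteristic, and for general $(s,t)$ we do not decompose $\mathcal H$ into indecomposables.

The method is to view $\bigoplus_k M_k$ as a tilting module for quantum $\mathfrak{sl}_2$. The idea that "kernel modulo image" discards the large tilting summands goes back, for the first period, to Pasquier and Saleur [PS]. The tilting modules in Lemma 4 are those which, for $q=1$, give the projective objects of the higher Verlinde categories of [BEO].

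## 2. Tools

The $D(\lambda)$ are absolutely simple and the $Y(\lambda)$ are absolutely indecomposable, so our constructions commute with field extension. By the Noether–Deuring theorem, we may assume in §§2–5 that $\Bbbk$ is algebraically closed. Fix a homomorphism $\mathbb Z[q^{\pm1/2}]\to\Bbbk$, and let $v$ be the image of $q^{1/2}$.

We use the following results of James [J1, J2].

**(J)** Let $\lambda=n-2j\in\Lambda$. Then $\dim S(\lambda)=\binom nj_q-\binom n{j-1}_q$. The nonzero $D(\lambda)$ are self-dual and pairwise non-isomorphic. Every composition factor of $M_j$ is a $D(\mu)$ with $\mu\ge\lambda$. If $D(\lambda)\ne0$, it is the head of $S(\lambda)$ and occurs once in $M_j$.

Let $U$ be Lusztig's divided-power quantum group for $\mathfrak{sl}_2$ over $\Bbbk$ at $v$, with generators $E^{(a)},F^{(a)}$. Modules are finite-dimensional weight modules, and $W[w]$ denotes a weight space. Up to powers of $v$, the $E^{(a)}$ multiply like the $\partial_a$, and so do the $F^{(a)}$. We use the following standard facts; see [D, §3.4 and Appendix], [R] and [STWZ].

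**(U1)** $U$ has a triangular decomposition, and characters are symmetric under $w\mapsto-w$. The Weyl module $\Delta(\lambda)$ has bases $F^{(c)}x_+$ and $E^{(c)}x_-$ for $0\le c\le\lambda$, where $x_\pm$ has weight $\pm\lambda$. Its simple head $V(\lambda)$ has $\lambda-2c$ as a weight exactly when $c\preceq\lambda$. The contravariant duality $W\mapsto W^\circ$ preserves weights, transposes $E^{(a)}$ to $F^{(a)}$, and fixes the simple modules. Put $\nabla(\lambda)=\Delta(\lambda)^\circ$.

**(U2)** The modules with weights in $[-h,h]$ form a highest weight category $\mathcal C_h$, with standard objects $\Delta(\lambda)$ for $0\le\lambda\le h$. The projective cover $P_h(\lambda)$ of $V(\lambda)$ has a Weyl filtration, with $\Delta(\lambda)$ once and all other factors $\Delta(\mu)$ having $\mu>\lambda$. If $X$ has a $\Delta$-filtration and $W$ a $\nabla$-filtration, then
$$\dim\operatorname{Hom}_U(X,W)=\sum_\mu(X:\Delta(\mu))\,(W:\nabla(\mu)).$$

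**(U3)** Tilting modules, those with both filtrations, are self-dual and closed under tensor products and summands. The indecomposable tilting module $T(\nu)$ of highest weight $\nu$ has Weyl factors $\Delta(\mu)$ for $\mu\in\Sigma(\nu)$, each once. With $V=\Delta(1)$ and $a\ge1$, there is an exact sequence
$$0\to\Delta(a+1)\to\Delta(a)\otimes V\to\Delta(a-1)\to0.$$

**(U4)** (Ringel.) Restrict to weights of one parity. If a tilting module $T\in\mathcal C_h$ has every indecomposable tilting module of $\mathcal C_h$ as a summand, then $\operatorname{Hom}_U(-,T)$ is fully faithful from Weyl-filtered objects of $\mathcal C_h$ to $\operatorname{End}_U(T)$-modules.

Let $O_h(W)$ be the largest submodule of $W$ lying in $\mathcal C_h$. Put
$$I(w,h)=\{\lambda\equiv w \bmod 2:\ |w|\le\lambda\le h,\ (\lambda-|w|)/2\preceq\lambda\},\qquad P_{w,h}=\bigoplus_{\lambda\in I(w,h)}P_h(\lambda).$$

**Lemma 1.** Let $x\in W[w]$ and $s\ge1$.

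(a) $E^{(a)}x=0$ for all $a\ge s$ if and only if $x\in O_{w+2s-2}(W)$. Likewise, $F^{(a)}x=0$ for all $a\ge s$ if and only if $x\in O_{-w+2s-2}(W)$.

(b) Naturally in $W$, we have $O_h(W)[w]\cong\operatorname{Hom}_U(P_{w,h},W)$. The Weyl factors of $P_{w,h}$ are the $\Delta(\mu)$ with $\mu\equiv w \bmod 2$ and $|w|\le\mu\le h$, each once.

*Proof.* (a) The submodule $Ux$ is spanned by the vectors $F^{(b)}E^{(a)}x$. Its weights are therefore at most $w+2s-2$ exactly when $E^{(a)}x=0$ for all $a\ge s$. Now use the symmetry of characters. The second statement is proved in the same way.

(b) The functor $W\mapsto W[w]$ is exact on $\mathcal C_h$. It is therefore represented by a projective module, in which $P_h(\lambda)$ has multiplicity $\dim V(\lambda)[w]$. By (U1) this module is $P_{w,h}$. Every map from $P_{w,h}$ to an arbitrary module $W$ lands in $O_h(W)$. Finally, $(P_{w,h}:\Delta(\mu))=\dim\nabla(\mu)[w]$ for $\mu\le h$, by (U2). ∎

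## 3. The subspace lattice as a tilting module

Let $M=\bigoplus_kM_k$. Give $M_k$ the weight $n-2k$, and define on $M_k$
$$E^{(a)}=v^{a(a-k)}\partial_a,\qquad F^{(a)}=v^{a(a+k-n)}\partial_a^\top .$$
Two distinct $k$-subspaces have a common hyperplane exactly when they span a $(k+1)$-subspace. Hence
$$\partial_1\partial_1^\top-\partial_1^\top\partial_1=[n-k]-[k]\quad\text{on }M_k. \tag{4}$$
Over $\mathbb R$, with $v=q^{1/2}$, this is the commutation relation for $E$ and $F$, and the displayed operators are their divided powers. Specialising to $\Bbbk$ makes $M$ a $U$-module on which $G$ acts by automorphisms. Rescaling the standard form by $v^{k(n-k)}$ on $M_k$ gives a $G$-invariant form for which $E^{(a)}$ and $F^{(a)}$ are adjoint. So $M\cong M^\circ$, compatibly with $G$.

By [DJ, BLM], the image of $U$ is all of $\operatorname{End}_G(M)$. This is the $q$-Schur algebra $S_q(2,n)$, whose modules are the objects of $\mathcal C_n$ with weights congruent to $n$ modulo $2$. The indecomposable summands of the $G$-module $M$ are therefore the pairwise non-isomorphic modules $\operatorname{Hom}_U(P_n(\lambda),M)$ for $\lambda\in\Lambda$. Lemma 1(b) with $h=n$ identifies them with the $Y(\lambda)$.

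Write $Y(\lambda)=\varepsilon M$, with $\varepsilon\in S_q(2,n)$ a primitive idempotent. Every $G$-map $\varepsilon M\to M_b$ is induced by an element of $U$, so $Y_h(\lambda)=\varepsilon M\cap O_h(M)=\varepsilon O_h(M)$. For $\lambda\le h$ this gives
$$Y_h(\lambda)\cong\operatorname{Hom}_U(P_{\min(h,n)}(\lambda),M)\cong\operatorname{Hom}_U(P_h(\lambda),M). \tag{5}$$
For $\lambda>n$ the last space is zero.

**Proposition 2.** Let $A=\operatorname{End}_U(M)$.

(a) $M$ is tilting, with $(M:\nabla(\lambda))=\dim S(\lambda)$.

(b) The map $\Bbbk G\to A$ is surjective.

(c) For $\nu\in\Lambda$, $T(\nu)$ is a summand of $M$ if and only if $D(\nu)\neq0$. In that case, for every $\Bbbk$-linear functor $\Psi$ from tilting modules to finite-dimensional vector spaces,
$$[\Psi(M):D(\nu)]=\dim\Psi(T(\nu)).$$

*Proof.* (a) Every nonzero submodule of $O_\lambda(M)/O_{\lambda-1}(M)$ has $\lambda$ as a weight. By Lemma 1(a), $O_\lambda(M)[\lambda]=S(\lambda)$. So the socle of this quotient is a sum of at most $\dim S(\lambda)$ copies of $V(\lambda)$. Since $\nabla(\lambda)$ is the injective hull of $V(\lambda)$ in $\mathcal C_\lambda$, the quotient embeds in $\nabla(\lambda)^{\dim S(\lambda)}$.

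By (J), $\sum_\lambda(\lambda+1)\dim S(\lambda)=\dim M$. Hence all these embeddings are isomorphisms. Thus $M$ has a $\nabla$-filtration, and it is tilting because $M\cong M^\circ$.

(b) For $q=1$ this is Schur–Weyl duality [DP]. Let $q>1$. By (a) and (U2), $\dim A=\sum_\lambda(\dim S(\lambda))^2$.

For $\lambda=n-2j$, choose a primitive idempotent $\kappa\in\Bbbk G$ with $\kappa D(\lambda)\ne0$. By (J), $\kappa$ kills $M_i$ for $i<j$, and $\kappa M_j$ is a line generating $S(\lambda)$. Since $D(\lambda)$ is self-dual, the same holds for the image of $\kappa$ under $g\mapsto g^{-1}$, which is its adjoint. So $\kappa$ acts on $M_j$ by $x\mapsto(x,y)z$, where both $y$ and $z$ generate $S(\lambda)$.

The two-sided ideal generated by $\kappa$ therefore kills $M_i$ for $i<j$, and its image in $\operatorname{End}_\Bbbk(M_j)$ has dimension $(\dim S(\lambda))^2$. Summing over $j$, the image of $\Bbbk G$ in $A$ has dimension at least $\dim A$.

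(c) The projection $e_\nu\in A$ onto a summand $T(\nu)$ is a primitive idempotent, and $e_\nu\Psi(M)=\Psi(T(\nu))$. Write $\nu=n-2j$. Taking $\Psi$ to be a weight space shows that the corresponding simple $A$-module occurs in $M_j$ and in no $M_i$ with $i<j$. By (b) and (J), it is $D(\nu)$. Conversely, every nonzero $D(\nu)$ is a simple $A$-module, so it arises in this way. ∎

## 4. Proof of Theorem A

Fix $L$, $s$ and $w$. For a $U$-module $W$ put
$$H(W)=\frac{\{x\in W[w]:E^{(a)}x=0\text{ for }s\le a<L\}}{\sum_{L-s\le b<L}E^{(b)}W[w-2b]}.$$
Then $H(M)=H^L_{k,s}$. For any functor $\Psi$ as above, put $\Psi^\vee(W)=\Psi(W^\circ)^*$. Since $M\cong M^\circ$ compatibly with $G$, we have $\Psi^\vee(M)\cong\Psi(M)^*$ as $G$-modules. Transposing the definition of $H$ gives
$$H^\vee(W)=\frac{\{x\in W[w]:F^{(b)}x=0\text{ for }L-s\le b<L\}}{\sum_{s\le a<L}F^{(a)}W[w+2a]}.$$

Call a module *small* if it lies in $\mathcal C_{L-2}$, and call $T(\nu)$ *large* if $\nu\ge L-1$. Let $\Gamma_{N_i}$ be the span of the $E^{(a)}$ with $0\le a<N_i$. By (1) it is a graded local algebra.

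**Lemma 3.** (a) For $1\le c<p_i$ and $d\ge0$, every summand of $\Delta(cN_i-1)\otimes V^{\otimes d}$ is tilting and free over $\Gamma_{N_i}$.

(b) Every large $T(\nu)$ is free over $\Gamma_L$, and both $H$ and $H^\vee$ vanish on it.

*Proof.* (a) Every $a$ with $0\le a\le cN_i-1$ satisfies $a\preceq cN_i-1$. So $\Delta(cN_i-1)$ is simple, and hence tilting. By (1) it is $\Gamma_{N_i}$-free on the vectors $E^{(jN_i)}x_-$ with $0\le j<c$.

Use the coproduct $E\mapsto E\otimes1+K\otimes E$. For any $W$, the subspace $W\otimes x_+$ of $W\otimes V$ is $\Gamma_{N_i}$-stable, and both it and the quotient are isomorphic to $W$ over $\Gamma_{N_i}$. So tensoring with $V$ preserves freeness. Passing to a summand also does, since the algebra is local.

(b) $T(\nu)$ is a summand of $\Delta(L-1)\otimes V^{\otimes(\nu-L+1)}$, so it is $\Gamma_L$-free. In $\Gamma_L$, the annihilator of $\{E^{(a)}:s\le a<L\}$ is graded and contains $E^{(b)}$ for $b\ge L-s$. It does not contain $E^{(b)}$ for $b<L-s$, because $E^{(L-1-b)}E^{(b)}\neq0$ by (1). Hence $H$ vanishes on $\Gamma_L$-free modules. Finally, $H^\vee(T(\nu))=0$ because $T(\nu)$ is self-dual. ∎

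### The decomposition

Suppose first that $s+u\le L$, so that $h=w+2s-2$. Lemma 1(a) gives a natural map
$$O_h(W)[w]\longrightarrow H(W). \tag{6}$$
It is bijective when $W$ is small. Indeed, $E^{(a)}W=0$ for $a\ge L$, so the numerator of $H(W)$ is $O_h(W)[w]$. The denominator is zero, because $w-2b\le s+u-2L\le-L$ for $b\ge L-s$.

Write $M=M'\oplus M''$, with $M'$ small and $M''$ a sum of large tilting modules. Let $e\in A$ be the projection onto $M'$. By Lemma 3(b), the map (6) for $W=M$ is a surjection of $A$-modules with kernel $(1-e)O_h(M)[w]$. By Lemma 1(b) and (5),
$$O_h(M)[w]\cong\bigoplus_{\lambda\in I(w,h)\cap\Lambda}Y_h(\lambda).$$
The kernel is the direct sum of its intersections $(1-e)Y_h(\lambda)$ with these summands, and each intersection is an $A$-submodule.

By Proposition 2, an $A$-module is killed by $1-e$ exactly when all its composition factors are $D(\nu)$ with $\nu\le L-2$. Therefore
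$$Y_h(\lambda)/(1-e)Y_h(\lambda)=Y^L_h(\lambda),\qquad H(M)\cong Q. \tag{7}$$

Suppose next that $s+u\ge L$, so that $h=-w+2(L-s)-2$. The second half of Lemma 1(a) gives a natural map $O_h(W)[w]\to H^\vee(W)$. It is bijective for small $W$, because $w+2a\ge L$ for $a\ge s$. The same argument now gives $H(M)^*\cong Q$.

So far we have assumed neither $0<u<L$ nor the restriction in the exceptional case.

By (7), $Y^L_h(\lambda)$ is killed by $1-e$, and as a module for $eAe=\operatorname{End}_U(M')$ it is
$$\operatorname{Hom}_U(P_h(\lambda),M')=\operatorname{Hom}_U(P_{\min(h,n)}(\lambda),M'). \tag{8}$$
For modules killed by $1-e$, submodules and homomorphisms are the same over $\Bbbk G$, over $A$ and over $eAe$.

Outside the exceptional case, $M'$ contains every $T(\nu)$ with $\nu\in\Lambda$ and $\nu\le L-2$. By (U4), the modules (8) are then indecomposable and pairwise non-isomorphic. In the exceptional case this will follow from (v). This proves (ii).

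### Parts (i), (iii) and (iv)

Since $w=u-s$, we have $|w|\le h$ exactly when $0<u<L$. If this fails, then $Q=0$. If it holds, then $Q$ has the summand labelled $\lambda=|w|$. This proves (i).

The two other modules in (iv) have parameters $(L-s,L-u)$ and $(L-u,L-s)$ in place of $(s,u)$. Both substitutions preserve $|w|$ and $h$, hence $Q$, and replace $s+u$ by $2L-s-u$. This proves (iv).

For small $T(\nu)$ we have $\dim H(T(\nu))=\dim\operatorname{Hom}_U(P_{w,h},T(\nu))$. Lemma 1(b), (U2), (U3), Lemma 3(b) and Proposition 2(c) now give the multiplicities in (iii).

For the last formula in (iii), it suffices to show that, for $T=T(\nu)$ with $\nu\in\Lambda$,
$$\dim H(T)=\sum_j\big(\dim T[w-2jL]-\dim T[w+2s-2jL]\big).$$
If $T$ is large, it is a graded free $\Gamma_L$-module. Its weights are then equally distributed over the classes modulo $2L$ of their parity, so both sides vanish. If $T$ is small, the right side is $\dim T[w]-\dim T[h+2]$, because $|w|<L$ and $0<w+2s<2L$. This counts the $\mu\in\Sigma(\nu)$ with $|w|\le\mu\le h$, as required.

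### Aligned steps

**Lemma 4.** Let $s$ be aligned and $1\le u\le L-s$. Put $w=u-s$ and $h=s+u-2$. Then for every $\lambda\in I(w,h)$,
$$P_h(\lambda)\cong P_{L-2}(\lambda)\cong T(\hat\lambda),\qquad N-1\le\hat\lambda\le L-2 .$$

*Proof. Step 1: $P_{w,h}$ is projective in $\mathcal C_{L-2}$.* For small $W$, alignment and Lemma 1 give
$$\operatorname{Hom}_U(P_{w,h},W)=\ker\big(E^{(s)}:W[w]\to W[w+2s]\big).$$
We claim that this map $E^{(s)}$ is onto. Take $W=\Delta(\mu)$ with $\mu\le L-2$. If the target is nonzero, it is spanned by $E^{(c)}x_-$, where $2c=\mu+s+u$ and $c\le\mu$. Then $s<c<L$, so $s\preceq c$. Hence $E^{(s)}E^{(c-s)}x_-$ is a nonzero multiple of $E^{(c)}x_-$.

Surjectivity passes to quotients and extensions, so it holds for all small $W$. By the snake lemma, the kernel is an exact functor on $\mathcal C_{L-2}$. In particular, $P_h(\lambda)\cong P_{L-2}(\lambda)$.

*Step 2: $P_{w,h}\cong X_u:=\Delta(s-1)\otimes\Delta(u-1)$.* The vector $x_-\otimes x_+$ has weight $w$ and generates $X_u$. Indeed, applying the $F^{(b)}$ gives $x_-\otimes\Delta(u-1)$. Applying the $E^{(a)}$ then gives each $E^{(a)}x_-\otimes\Delta(u-1)$, by induction on $a$. Since $X_u\in\mathcal C_h$, it is a quotient of $P_{w,h}$. Both modules have dimension $su$, by Lemma 1(b).

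*Step 3: $X_u$ is a summand of $\Delta(s-1)\otimes V^{\otimes(u-1)}$.* This is clear for $u=1,2$. For $2\le u<L-s$, (U3) gives an exact sequence of small modules
$$0\to X_{u+1}\to X_u\otimes V\to X_{u-1}\to0 .$$
It splits, because $X_{u-1}$ is projective by Steps 1 and 2. The claim follows by induction.

By Lemma 3(a), $P_h(\lambda)$ is thus some $T(\nu)$ which is free over $\Gamma_N$. Hence $N-1\le\nu\le L-2$. Write $\nu+1=cN+\rho$ with $0\le\rho<N$. The least element of $\Sigma(\nu)$ is $cN-\rho-1$, and by (U2) it equals $\lambda$. So $\nu=\hat\lambda$. ∎

We now prove (v). Replacing $(s,u)$ by $(L-s,L-u)$ preserves alignment and $Q$, so we may assume $s+u\le L$. Lemma 4 and (5) give $Y^L_h(\lambda)=Y^L_{L-2}(\lambda)$. For $n\le L-2$ this module is $Y(\lambda)$.

For tilting $W$, let $\Psi_\lambda(W)$ be the image under (6) of the summand $\operatorname{Hom}_U(P_h(\lambda),W)$. Then $\Psi_\lambda(M)=Y^L_h(\lambda)$, and both $\Psi_\lambda$ and $\Psi_\lambda^\vee$ vanish on the large $T(\nu)$. On small tilting modules they are the restrictions of the functors
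$$W\mapsto\operatorname{Hom}_U(P_{L-2}(\lambda),W)\qquad\text{and}\qquad W\mapsto\operatorname{Hom}_U(P_{L-2}(\lambda),W^\circ)^* .$$
These are exact on $\mathcal C_{L-2}$ and have the same dimension on each simple module, so they are isomorphic. Extend the isomorphism by zero on the large $T(\nu)$; naturality for maps to or from these is automatic. Thus $\Psi_\lambda\cong\Psi_\lambda^\vee$, and $Y^L_h(\lambda)$ is self-dual.

Let $n\ge L-2$. Then $T(\hat\lambda)$ is a summand of $M'$. This holds in the exceptional case too, since there $\hat\lambda\ge N-1\ge1$. By (8), $Y^L_h(\lambda)=\operatorname{Hom}_U(T(\hat\lambda),M')$ is the indecomposable projective $eAe$-module with head $D(\hat\lambda)$. By self-duality its socle is also $D(\hat\lambda)$. For $\nu\le L-2$, the multiplicity of $D(\nu)$ is
$$\dim\operatorname{Hom}_U(T(\hat\lambda),T(\nu))=|\Sigma(\hat\lambda)\cap\Sigma(\nu)|.$$

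In both ranges of $n$, these descriptions show that the summands are indecomposable and pairwise non-isomorphic. This settles the exceptional case of (ii) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 5.** Let $T$ be a tilting module whose weights have the parity of $w$. The rank of $E^{(s)}:T[w]\to T[w+2s]$ is the number of Weyl factors $\Delta(\mu)$ of $T$ with $s\preceq(\mu+s-|w+s|)/2$.

*Proof.* Suppose $w+s\le0$. Lift the lowest weight vectors of the Weyl factors $\Delta(\mu_i)$ to weight vectors $y_i\in T$. The vectors $E^{(c)}y_i$ with $0\le c\le\mu_i$ form a basis of $T$. Those of weight $w$ have $\mu_i\ge-w$ and $c=c_i=(\mu_i+w)/2$.

Up to a power of $v$, the operator $E^{(s)}$ sends such a vector to $\binom{c_i+s}{s}_qE^{(c_i+s)}y_i$. Here $c_i+s\le\mu_i$, because $w+2s\le-w\le\mu_i$. So the images are multiples of distinct basis vectors, and (1) gives the formula. Factors with $\mu_i<-w$ contribute to neither side.

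If $w+s\ge0$, self-duality shows that the rank equals that of $F^{(s)}:T[w+2s]\to T[w]$. Apply the same argument to highest weight vectors. ∎

**Part (i).** Apply Lemma 5 to both maps on $T(\nu)$, and use Proposition 2(c).

**Part (ii).** Note that $\epsilon(\mu)=0$ for $\mu<|w|$. The largest element of $\Sigma(\nu)$ is $\nu$. So by (i) and triangularity, $\mathcal H=0$ if and only if $\epsilon$ vanishes on $\Lambda$. In the exceptional case this remains true when $w\ne0$, since then $\epsilon(0)=0$.

In the exceptional case with $w=0$, we have
$$[\mathcal H:D(2)]=\epsilon(0)+\epsilon(2)=2-\mathbf 1(s=1)-\mathbf 1(t=1).$$
So exactness forces $s=t=1$, and the sequence is then exact because a simplex is acyclic. This is the third alternative. It remains to decide when $\epsilon$ vanishes on $\Lambda$.

If $-s<w<t$, then $\epsilon(|w|)=1$.

If $w\ge t$, write $\mu=w+2c$ with $0\le c\le k$. Then
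$$\epsilon(\mu)=1-\mathbf 1(s\preceq c)-\mathbf 1(t\preceq t+c).$$
The relation $t\preceq t+c$ means that $t_i+c_i<p_i$ for all $i$. It is incompatible with $s\preceq c$, because $s_i+t_i\ge p_i$ for some $i$. Hence $\epsilon(\mu)\ne0$ exactly when $s\not\preceq c$ and $(p_i-t_i)N_i\preceq c$ for some $i$ with $t_i\neq0$. Any such $c$ is at least $\beta(s,t)$.

Conversely, let $c=(p_i-t_i)N_i\ne s$ with $t_i\neq0$. If $s\preceq c$, then $s=s_iN_i$ with $s_i+t_i<p_i$, contrary to $\binom{s+t}s_q=0$. So $s\not\preceq c$. Therefore $\epsilon$ vanishes on $\Lambda$ exactly when $k<\beta(s,t)$.

The case $w\le-s$ follows, because $\epsilon$ is invariant under $(w,s,t)\mapsto(-w,t,s)$.

**Part (iii).** Let $\lambda=n-2j\ge|w|$ with $j\ge0$. By (U1):

- $E^{(s)}$ is nonzero on $\nabla(\lambda)[w]$ exactly when $s\preceq k-j$. This is also the condition for $F^{(s)}$ to be nonzero on $\Delta(\lambda)[w+2s]$.
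- $E^{(s)}$ is nonzero on $\Delta(\lambda)[w]$ exactly when $j\le k-s$ and $s\preceq n-k+s-j$.

Since $w\ge-s$, every $j\ge0$ with $s\preceq k-j$ satisfies $n-2j\ge|w|$. By Lemma 5, the rank $r$ of $\partial_s$ on $M_k$ is the number of Weyl factors $\Delta(n-2j)$ of $M$ with $s\preceq k-j$.

Suppose the stated implication holds. The $G$-endomorphism $F^{(s)}E^{(s)}$ of $M_k$ is triangular with respect to a Weyl filtration of $M$, and has exactly $r$ nonzero diagonal entries. Its generalised kernel contains $\ker\partial_s$ and has the same dimension. So the two are equal, and $\ker\partial_s$ is a summand by Fitting's lemma.

Conversely, suppose $\ker\partial_s$ is the kernel of an idempotent $\varepsilon\in\operatorname{End}_G(M_k)\subseteq S_q(2,n)$. Then $E^{(s)}\varepsilon=E^{(s)}$ in weight $w$. So $\varepsilon\nabla(\lambda)\ne0$ whenever $E^{(s)}$ is nonzero on $\nabla(\lambda)[w]$. These factors of $M$ already account for the whole rank $r$ of $\varepsilon$.

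Every $\nabla(\lambda)$ with $\lambda\in\Lambda$ occurs in $M$, so $E^{(s)}$ is injective on every $\varepsilon\nabla(\lambda)$. It is therefore injective on every $\varepsilon V(\lambda)$, and hence on $\varepsilon W$ for every $S_q(2,n)$-module $W$.

Now let $s\preceq k-j$. Then $\varepsilon\nabla(\lambda)\neq0$. Since $\Delta(\lambda)$ has the same composition factors, $\varepsilon\Delta(\lambda)\ne0$. Hence $E^{(s)}$ is nonzero on $\Delta(\lambda)[w]$, which gives $s\preceq n-k+s-j$. ∎

## 6. Proof of Theorem C

Let $p$ be a prime dividing $\Phi_L(q)$. Then $p\nmid q$, and $L$ is the order of $q$ modulo $p$ times a power of $p$. Since $L\ge2$, it is a period for $p$.

If $L>m$, then $\Phi_L(q)$ divides $1+x+\dots+x^{p-1}$ with $x=q^{L/p}$. Here $x\equiv1 \bmod p$, and $x\equiv 1\bmod 4$ if $p=2$. So this sum is congruent to $p$ modulo $p^2$.

Thus $\mathbb Z/\Phi_L(q)$ is a product of fields $\mathbb F_p$ and of rings $\mathbb Z/p^e$ for which $L=m$. The ring $R$ decomposes accordingly. For algebras over a field factor, the assertions follow from Theorem A by flat base change.

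Consider a factor $\mathbb Z/p^e$ with $L=m$. The integers $[a]$ with $0<a<m$ are units. So over every algebra over this ring, (2) is the homology of (3). By cancelling unit matrix entries, split the complex (3) of free $\mathbb Z/p^e$-modules into a contractible complex and a complex whose differentials vanish modulo $p$.

The terms of the second complex have ranks equal to the Betti numbers over $\mathbb F_p$. The values of $u$ at consecutive terms of (3) differ by $L$. By Theorem A(i), the second complex therefore has at most one nonzero term. This proves freeness and compatibility with change of rings. The rank is given by Theorem A(iii).

For the last assertion, choose integers $\gamma_k$ with $\gamma_k-\gamma_{k+1}=[n-k]-[k]$, and let $C$ act on $M_k$ as $\partial_1^\top\partial_1+\gamma_k$. By (4), $C$ commutes over $\mathbb Z$ with $\partial_1$ and $\partial_1^\top$, and hence with all $\partial_a$ and $\partial_a^\top$.

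Over $\Bbbk$, the only eigenvalue of $C$ on the indecomposable summand $T(n-2j)$ is its value $\gamma_j$ on the highest weight vector. So $C$ acts as $\gamma_j$ on the summand $D(n-2j)$ of $H^m_{k,s}(\mathbb F_p)$. For $i<j$ with $0\le n-2j<n-2i\le m-2$, the difference
$$\gamma_i-\gamma_j=q^i\,[j-i]\,[n-i-j+1]$$
is nonzero modulo $p$. The generalised eigenspaces of $C$ therefore split $H^m_{k,s}(\mathbb Z/p^e)$ into free summands whose reductions are the individual $D(\lambda)$. ∎
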